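\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[2]{\|#1\|_{\tilde L_{#2}}}

\begin{document}
\title[Optimal expansion and attraction for singular SDEs]{Optimal expansion rates and attraction thresholds for flows of singular SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow of a uniformly elliptic SDE on $\R^d$ whose drift is uniformly locally in $L_p$ and whose diffusion gradient is uniformly locally in $L_\rho$. Ling and Scheutzow proved that bounded sets expand at most linearly if $p,\rho>2d$. We prove this for all $p,\rho\ge d$ that exceed $2$, which includes the critical case for $d\ge3$. For $d\ge2$ and a fixed ellipticity ratio we determine the largest possible expansion rate up to a constant factor. It grows like the powers $p/(p-d+1)$ and $\rho/(\rho-d+1)$ of the two norms. For $p,\rho>d$ and a fixed bound on the normalized diffusion gradient, the same quantity is the optimal strength of a bounded inward drift that forces a pullback attractor.
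\end{abstract}
\subjclass[2020]{60H10, 60G17, 60J60, 60H50}
\keywords{Stochastic flow, pullback attractor, singular SDE, critical drift, dispersion of sets}
\maketitle

\section{Introduction}
Non-degenerate noise makes the equation
\begin{equation}\label{sde}
\mathrm dX_t=b(X_t)\dd t+\sigma(X_t)\dd W_t,\qquad X_s=x\in\R^d,
\end{equation}
well posed for very rough coefficients. It suffices that $b\in\tilde L_p$ and $\nabla\sigma\in\tilde L_\rho$ with $p,\rho>d\vee2$, where the tilde denotes uniformly local spaces \cite{KR,XXZZ}. For $d\ge3$ the critical space $L_d$ is also allowed \cite{Kr}. In the subcritical case the equation generates a random dynamical system (RDS) \cite{LSV}. One may then ask how fast it can spread a bounded set, and how strong an inward drift must be to hold such a set back.

For Lipschitz coefficients these questions were studied in \cite{CSS1,CSS2,S,DS}. The closest earlier work is that of Ling and Scheutzow \cite{LS}, who treat singular coefficients with $p,\rho>2d$. They bound the linear expansion rate by a quantity that grows faster than $\tn bp^{32d^2}$. They also give a condition for a pullback attractor when $b=b_1+b_2$ and $b_2$ points inwards. Their threshold for the strength of $b_2$ grows superlinearly with the norm of $b_2$ itself, so it can be met only if $b_1$ is small.

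First, we extend linear expansion down to $p=\rho=d$ when $d\ge3$, and we find the optimal power of $\tn bp$, which is $p/(p-d+1)$. Instead of a global two-point estimate we count paths, as in first-passage percolation. For unit noise, a speed much larger than $1/\ell$ requires coefficients of critical size in a fixed proportion of the cubes of side $\ell$ along the route. Crossing a unit cube takes $1/\ell$ such cubes, and they must share the available norm. This is why $d-1$ appears in place of $d$, and why the power stays finite at $p=d$.

Second, we show that every $b_1\in\tilde L_p$, $p>d$, is overcome by an inward drift of the order of this expansion rate. The difficulty is that $b_1$ can create small traps in which it is much stronger than $b_2$. We handle them by comparing the outermost trajectory with a birth and death chain.

Finally, we construct flows which show that both results are optimal. In one of them every one-point motion is a Brownian motion, and yet balls expand at the maximal rate.

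Several tools are borrowed. Energy estimates for moments of the derivative of the flow come from \cite{BFGM}. Luo and Zhao \cite{LZ} recently used them to construct flows of homeomorphisms for multiplicative noise under small form bounds, and our appendix is a variant of that argument. The treatment of weights along paths in Lemma~\ref{crit} follows ideas on greedy lattice animals \cite{CGGK,M}. The lower bound uses the device of switching between trajectories from \cite{CSS1,SS}; see also \cite{CES}.

\subsection*{Structure of the paper}
Section~\ref{s2} states the results. Section~\ref{s3} gives an estimate that holds simultaneously for all trajectories in a cube. The expansion rate is treated in Section~\ref{s4}, attractors in Section~\ref{s5} and optimality in Section~\ref{s6}. Appendix~\ref{app} contains the PDE estimates.

\section{Notation and main results}\label{s2}
\subsection{Notation}
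We put $\tn fp=\sup_z\|f\|_{L_p(z+[0,1]^d)}$, which is equivalent to the norm in \cite{LS}. The norm of $L_m(\Omega)$ is $\|\cdot\|_m$. We write $B_r(z)$ for a closed ball, $B_r=B_r(0)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The \emph{cell} of $z\in\Z^d$ is $I_z=z+[-\frac12,\frac12]^d$. Cubes are parallel to the axes, and $\sigma_Q$ is the mean of $\sigma$ over $Q$. Unless stated otherwise, positive constants $C,c,\eps$ depend only on $d,p,\rho$. References to statements of \cite{LS} are to the arXiv version of November 2022.

\subsection{Preliminaries}
The following is assumed throughout.
\begin{assumption}\label{ass}
The exponents $p,\rho\in[d,\infty]$ are larger than $2$. We have $b\in\tilde L_p$, and $\sigma:\R^d\to\R^{d\times d}$ satisfies $\nabla\sigma\in\tilde L_\rho$ and $K_1I\le a:=\sigma\sigma^*\le K_2I$ with $K_1>0$.
\end{assumption}
Put $q=\min\{p,\rho,d\vee3\}$. For uniformly elliptic and bounded $a$, equation \eqref{sde} has a pathwise unique strong solution from every point if $b,\nabla\sigma\in\tilde L_r$ with $r>d\vee2$ \cite[Theorem 1.1]{XXZZ}. The same is true if $d\ge3$ and $b,\nabla\sigma\in L_d(\R^d)$ \cite{Kr}. The second result localizes: extend $b$ from a ball by zero, and $\sigma$ by inversion in the sphere. So under Assumption~\ref{ass} pathwise uniqueness holds up to the exit from any bounded open set.

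We work on the two-sided Wiener space with shifts $\theta_t$.
\begin{definition}
A \emph{flow generated by} \eqref{sde} is a random continuous map $(s,t,x)\mapsto\phi_{s,t}(x)$ on $\R^2\times\R^d$ such that $(\phi_{s,t}(x))_{t\ge s}$ is a strong solution for each $(s,x)$ and, identically,
\[
\phi_{s,s}=\mathrm{id},\qquad \phi_{t,u}\circ\phi_{s,t}=\phi_{s,u},\qquad \phi_{s+u,t+u}(\omega)=\phi_{s,t}(\theta_u\omega).
\]
Then $\psi_t:=\phi_{0,t}$ is an RDS of homeomorphisms. A \emph{trajectory} is any curve $X_t=\phi_{s,t}(x)$, where $s$ and $x$ may depend on $\omega$. The flow \emph{attracts at rate} $\gamma\ge0$, respectively \emph{expands at rate} $\gamma$, if
\[
\lim_{r\to\infty}\PP\big(B_{\gamma t}\subset\phi_{-t,0}^{-1}(B_r)\ \forall t\ge0\big)=1,
\quad\text{respectively}\quad
\lim_{r\to\infty}\PP\big(B_{\gamma t}\subset\psi_t(B_r)\ \forall t\ge0\big)=1 .
\]
\end{definition}
A \emph{pullback attractor} is an invariant random compact set that almost surely attracts $\phi_{-t,0}(B)$, as $t\to\infty$, for every bounded $B$. It exists if some random compact set absorbs all bounded sets \cite[Theorem 3.11]{CF}. In particular it exists if the flow attracts at a positive rate.

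The map $\phi_{s,t}$ is a function of the increments of $W$ between $s$ and $t$. Approximation by discrete stopping times therefore gives the strong Markov property: the flow and the noise restart afresh at every finite stopping time.

\subsection{Main results}
Let $\Phi_p(u)=u+u^{p/(p-d+1)}$, with exponent $1$ if $p=\infty$, and define
\[
\kappa(b,\sigma)=K_2\,\Phi_p\Big(\frac{\tn bp}{K_1}\Big)+K_2\,\Phi_\rho\Big(\frac{\sqrt{K_2}\,\tn{\nabla\sigma}\rho}{K_1}\Big).
\]
\begin{theorem}\label{T1}
Equation \eqref{sde} generates a flow. Almost surely, for every compact $\mathcal X\subset\R^d$,
\[
\limsup_{T\to\infty}\frac1T\sup_{t\in[0,T]}\sup_{x\in\mathcal X}|\psi_t(x)|\le C\kappa(b,\sigma).
\]
\end{theorem}
For $d\ge3$ the range of exponents cannot be enlarged, since strong solutions need not exist if $p<d$ or $\rho<d$ \cite{Kr}. For $p,\rho>2d$ we have
\[
\kappa(b,\sigma)\le C\big(K_2+K_2K_1^{-2}\tn bp^2+K_2^2K_1^{-2}\tn{\nabla\sigma}\rho^2\big).
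\]
So, up to a constant, our bound is never larger than that of \cite[Theorem 5.4]{LS}.

Now let $b=b_1+b_2$ with $b_1\in\tilde L_p$. For $\beta>0$ we use the conditions of \cite{DS,LS}:
\[
(U^{-\beta})\quad\limsup_{|x|\to\infty}\frac{x\cdot b_2(x)}{|x|}\le-\beta,
\qquad\qquad
(U_\beta)\quad\liminf_{|x|\to\infty}\frac{x\cdot b_2(x)}{|x|}\ge\beta .
\]
The size of $f$ at scale $\ell$ is $[f]_\ell:=\ell\tn{f(\ell\,\cdot)}q$. Note that $[f]_\ell\le C(\ell\vee\ell^{1-d/p})\tn fp$, and likewise for $\rho$.

\begin{theorem}\label{T2}
There are $\eps,C>0$ with the following property. Suppose that $[b]_\ell+\sqrt{K_2}[\nabla\sigma]_\ell\le\eps K_1$ for some $\ell>0$, and that
\[
\beta>\beta_0:=C\,\frac{K_2}{\ell}\bigg(\frac{[b_1]_\ell}{K_1}+\Big(\frac{\sqrt{K_2}[\nabla\sigma]_\ell}{K_1}\Big)^{1/3}\bigg).
\]
Then, at every rate $\gamma\in[0,\beta-\beta_0)$, the flow attracts under $(U^{-\beta})$ and expands under $(U_\beta)$.
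\end{theorem}
Such an $\ell$ always exists if $p,\rho>d$. In the critical case it exists, for example, if $b,\nabla\sigma\in L_d+L_\infty$. For constant $\sigma$ and $p>d$ one gets $\beta_0\le C\frac{K_2}{K_1}\tn{b_1}p(1+\tn bp/K_1)^{d/(p-d)}$. If only some positive rate is required, we obtain the optimal threshold.

\begin{theorem}\label{T3}
Let $p,\rho>d$ and $M\ge1$. There is $C_*=C_*(d,p,\rho,M)$ with the following property. Suppose that $K_2\le MK_1$, $\tn{\nabla\sigma}\rho^2\le MK_1$, $\|b_2\|_{L_\infty}\le M\beta$ and
\[
\beta>C_*\,\kappa(b_1,\sigma).
\]
Under $(U^{-\beta})$ the flow attracts at a positive rate, and so it has a pullback attractor. Under $(U_\beta)$ it expands at a positive rate.
\end{theorem}

For the converse, write $x=(x_1,x')\in\R\times\R^{d-1}$ and let $b_{2,\beta}(x)=-\beta(x_1/|x_1|,\,x'/|x'|)$, with $0/0=0$. This field satisfies $(U^{-\beta})$ and $|b_{2,\beta}|\le2\beta$.

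\begin{theorem}\label{T4}
Let $d\ge2$, $K>0$ and $B,S\ge0$, and suppose that $v:=K\Phi_p(B/K)+K\Phi_\rho(S/\sqrt K)>0$. There are smooth $b_1,\sigma$ with $\sigma\sigma^*=KI$, $\tn{b_1}p\le B$ and $\tn{\nabla\sigma}\rho\le S$ such that, for every $\beta\in[0,cv]$, the flow with drift $b_1+b_{2,\beta}$ satisfies
\begin{equation}\label{low}
\sup_{R>0}\ \liminf_{t\to\infty}\frac1t\sup_{|x|\le R}|\psi_t(x)|\ge cv\quad\text{a.s.}
\end{equation}
and has no pullback attractor.
\end{theorem}
Taking $\beta=0$ and $K=K_1$ shows that, for each fixed ratio $K_2/K_1$, Theorem~\ref{T1} is optimal up to a constant for all sizes of the two norms and of the noise. Taking $\beta=cv$ shows that the threshold in Theorem~\ref{T3} is optimal up to a constant for each $M\ge2$.

\begin{remark}
(1) The threshold in \cite[Theorem 6.3]{LS} vanishes when $b_1=0$. Theorem~\ref{T4} with $B=0$ shows that a term involving $\nabla\sigma$ has to be added to it.

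(2) For $d\ge2$ and $p<\infty$, Theorem~\ref{T3} needs some bound on $b_2$. Adapting an example of \cite{LS}, take $\sigma=I$, $b_1=(|x'|^{-\alpha},0)$ with $0<\alpha<(d-1)/p$, and $b_2=-(\beta x_1/|x_1|,Nx'/|x'|)$ with $N\ge\beta$. By the ergodic theorem the first coordinate has speed at least $c_\alpha N^\alpha-\beta$, so there is no attractor for large $N$.

(3) We do not claim that the dependence on $K_2/K_1$ is optimal. We also leave open whether Theorem~\ref{T3} holds for critical exponents, or with $C_*$ independent of $\tn{\nabla\sigma}\rho^2/K_1$.
\end{remark}

\begin{example}[Bounded coefficients and small noise]
For $p=\rho=\infty$ the expansion rate is at most $C\frac{K_2}{K_1}(\|b\|_{L_\infty}+\sqrt{K_2}\|\nabla\sigma\|_{L_\infty})$. For $d\ge2$, $\sigma=\epsilon I$ and drifts in the unit ball of $\tilde L_p$, the largest rate has exact order $\epsilon^{-2(d-1)/(p-d+1)}$ as $\epsilon\downarrow0$.
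\end{example}

\section{Quantitative local estimates for the flow}\label{s3}
The process $\ell^{-1}X_{\ell^2t/K_2}$ solves \eqref{sde} with coefficients
\[
b^\ell=\ell K_2^{-1}b(\ell\,\cdot),\qquad\sigma^\ell=K_2^{-1/2}\sigma(\ell\,\cdot).
\]
We call this \emph{rescaling by $\ell$}. It multiplies speeds by $\ell/K_2$. The rescaled equation is \emph{normalized}, meaning that $\lambda I\le a\le I$ with $\lambda=K_1/K_2$.

For a scalar function $f$ and a row vector valued function $h$ let
\[
F_{s,t}(x)=\int_s^tf(\phi_{s,u}(x))\dd u+\int_s^th(\phi_{s,u}(x))\dd W_u .
\]
Put $m_0=8(d+1)(d+2)$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{smooth}
For even $m\ge m_0$ there are $\eps_m,C_m,\alpha>0$, independent of $\lambda$, with the following property. Let $b,\sigma,f,h\in C_b^\infty$, $\frac\lambda2I\le a\le I$ and $\tn bq+\tn{\nabla\sigma}q\le\eps_m\lambda$. Then for all $z\in\Z^d$
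\begin{equation}\label{holder}
\big\|\,\|F\|_{C^\alpha(\{0\le s\le t\le1\}\times I_z)}\big\|_m\le C_m\big(\lambda^{-1}\tn fq+\lambda^{-1}\tn{\nabla h}q+\tn hq\big).
\end{equation}
Moreover, for all Borel $f$, all $x$ and $t\le1$,
\begin{equation}\label{kry}
\E\int_0^t|f(\psi_u(x))|\dd u\le C_m\lambda^{-1}t^{1/(d+1)}\tn fq .
\end{equation}
\end{lemma}

\begin{lemma}\label{per}
If $b,\sigma$ are periodic, then \eqref{sde} generates a flow. For a normalized equation with periodic $b,\sigma,f,h$, Lemma~\ref{smooth} holds without smoothness.
\end{lemma}
\begin{proof}
Let $b_n,\sigma_n$ be the mollifications at scale $1/n$. By Poincar\'e's inequality, the mean of $|\sigma-\sigma_n(x)|$ over $B_{1/n}(x)$ is at most $C\|\nabla\sigma\|_{L_d(B_{1/n}(x))}$. By periodicity this tends to $0$ uniformly in $x$. Hence $\frac12K_1I\le\sigma_n\sigma_n^*\le K_2I$ for large $n$.

The smooth equations generate flows $\phi^n$ \cite{Ku,AS}. The reversed flow $\phi^n_{-s,-t}$ solves the equation with noise $W_{-t}$, diffusion coefficient $\sigma_n$ and drift $-b_n+\sum_k(\sigma_n^k\cdot\nabla)\sigma_n^k$, where $\sigma_n^k$ are the columns. Periodicity gives $[b]_\ell+[\nabla\sigma]_\ell\to0$ as $\ell\to0$. So after one rescaling Lemma~\ref{smooth} applies to all these flows. The components of $\phi^n_{s,t}(x)-x$ are functionals of the form $F$. By \eqref{holder} and composition, the $\phi^n$ are tight in $C(\R^2\times\R^d;\R^d)$.

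Consider a limit in law of $(\phi^n,\phi^{n'},W)$ along two subsequences. By the uniform Krylov estimate \eqref{kry}, both limiting flows solve \eqref{sde} with the same noise. By pathwise uniqueness they agree for $s\le t$, and so do their inverses. Thus $\phi^n$ converges in probability \cite[Lemma 1.1]{GK}, and a subsequence converges almost surely. The set on which it converges is shift invariant. Let $\phi$ be the limit on this set and the identity elsewhere.

For the second assertion, mollify $f$ and $h$ too. Estimate \eqref{kry} passes to the limit and shows that the functionals converge in probability for fixed $(s,t,x)$. Fatou's lemma gives \eqref{holder}.
\end{proof}

For a cube $Q$ of side at least $1$, let $f^Q$ be the periodic extension of $f|_Q$ by even reflections in the faces, taken componentwise. This preserves ellipticity and weak differentiability, and $\tn{f^Q}r\le2^d\tn{1_Qf}r$ for all $r\ge1$. The same bound holds for gradients. Almost surely, any flow generated by \eqref{sde} has the same pieces of trajectories in the interior of $Q$ as the flow of $(b^Q,\sigma^Q)$. This follows from local uniqueness for rational initial data and continuity.

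\begin{proposition}\label{local}
Let $\phi$ be generated by a normalized equation, let $m\ge m_0$ be even and $T\in\mathbb N$. Let $Q$ be an open cube of side $R\ge1$ with $\tn{1_Qb}q+\tn{1_Q\nabla\sigma}q\le2^{-d}\eps_m\lambda$. Suppose that $e\cdot b\le f-\beta$ on $Q$, where $|e|=1$ and $\beta\in\R$. Then there is a random variable $\xi\ge0$ with
\[
\|\xi\|_m\le C_mR^2T\lambda^{-1}\big(\tn{1_Qf}q+\tn{1_Q\nabla\sigma}q\big)
\]
such that every trajectory which stays in $Q$ during $[s,t]\subset[0,T]$ satisfies
\begin{equation}\label{loc}
e\cdot(X_t-X_s)\le-\beta(t-s)+e\cdot\sigma_Q(W_t-W_s)+\xi .
\end{equation}
\end{proposition}
\begin{proof}
Use the flow of $(b^Q,\sigma^Q)$, and form $F$ from $f^Q$ and $h=e^*(\sigma^Q-\sigma_Q)$. Poincar\'e's inequality along chains of unit cubes gives $\tn hq\le CR\tn{1_Q\nabla\sigma}q$. The equation yields \eqref{loc} with $F_{s,t}(X_s)$ in place of $\xi$, first for rational initial data and then by continuity. Split $[s,t]$ at the integers, cover $Q$ by $CR^d$ cells and apply \eqref{holder}. This costs a factor $CTR^{d/m}\le CTR$.
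\end{proof}

\begin{remark}[Time reversal]\label{rev}
Reading \eqref{loc} for $-e$ shows that the reversed flow $\phi_{-s,-t}$ satisfies Proposition~\ref{local} with drift $-b$ and noise $W_{-t}$. The estimates of Sections~\ref{s4} and~\ref{s5} use the equation only through this proposition and the strong Markov property, so they also hold for the reversed flow. A flow expands at rate $\gamma$ exactly when its reversal attracts at rate $\gamma$. It therefore suffices to prove the statements on attraction.
\end{remark}

\section{Upper bounds for the dispersion of sets}\label{s4}
For $z\in\Z^d$ let $Q_z=z+(-2,2)^d$ and
\[
D_T(z)=\sup\{|\phi_{s,t}(x)-z|_\infty:\ 0\le s\le t\le T,\ x\in I_z\}.
\]
For a normalized equation put $\eta_z=\lambda^{-1}(\|b\|_{L_q(Q_z)}+\|\nabla\sigma\|_{L_q(Q_z)})$. A \emph{chain} is a sequence of distinct sites $y_1,\dots,y_n\in\Z^d$ with $|y_{i+1}-y_i|_\infty=1$.

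\begin{proposition}\label{fpp}
There is $\eps_0>0$ with the following property. Let $\phi$ be generated by a normalized equation, and suppose that $\sum_i\eta_{y_i}\le\eps_0n$ for every chain of $n\ge n_0$ sites. Then
\[
\PP(D_T(z)\ge n+1)\le e^{CT-n}\qquad(z\in\Z^d,\ T>0,\ n\ge n_0).
\]
\end{proposition}
\begin{proof}
Let $\tau_y=\inf\{t:D_t(y)\ge1\}$, which is a stopping time. Call $y$ \emph{quiet} if $\eta_y\le2\eps_0$. For quiet $y$ apply Proposition~\ref{local} in $Q_y$ with $f=|b|$, $\beta=0$ and $e=\pm e_j$. For $t\le1$ this gives
\[
\PP(\tau_y\le t)\le\PP\big(\operatorname{osc}_{[0,t]}W\ge\tfrac14\big)+C\eps_0 .
\]
So we can fix $\eps_0$ and $\mu$ such that $\E e^{-\mu\tau_y}\le(3^de)^{-2}$ for all quiet $y$.

Fix a chain of $n\ge n_0$ sites. At least half of them are quiet. Let $T_0=0$, and let $T_i-T_{i-1}$ be the time $\tau_{y_i}$ for the flow restarted at $T_{i-1}$. By the strong Markov property,
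\begin{equation}\label{chain}
\PP(T_n\le T)\le e^{\mu T}(3^de)^{-n}.
\end{equation}

Now let $D_T(z)\ge n+1$, and take a trajectory realizing this, with $X_{t_0}\in I_z$. Put $z_0=z$. Let $t_{i+1}$ be the first time after $t_i$ at which $|X_t-z_i|_\infty=1$, and choose $z_{i+1}$ with $X_{t_{i+1}}\in I_{z_{i+1}}$. Then $|z_{i+1}-z_i|_\infty=1$, and $|z_k-z|_\infty\ge n$ for some $k$ with $t_k\le T$. Erase the loops from $z_0,\dots,z_k$ and keep the first $n$ sites. This is a chain $y_j=z_{i_j}$ starting at $z$, with $i_1<\dots<i_n<k$. For this chain, induction gives $T_j\le t_{i_j+1}$, so $T_n\le T$. Summing \eqref{chain} over the at most $3^{dn}$ chains starting at $z$ finishes the proof.
\end{proof}

\begin{lemma}\label{scale}
Let $b=b_1+b_2$ and $K_2/\ell\ge C\big(\kappa(b_1,\sigma)+K_2K_1^{-1}\|b_2\|_{L_\infty}\big)$ with $C$ large enough. Then the equation rescaled by $\ell$ satisfies the hypothesis on chains in Proposition~\ref{fpp}, with $n_0=1/\ell$.
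\end{lemma}
\begin{proof}
Let $p<\infty$ and $\ell\le1$, and take a chain of $n\ge1/\ell$ sites. The cubes $\ell Q_{y_i}$ have bounded overlap, and their union is covered by $Cn\ell$ unit cubes. Hence
\[
\frac1n\sum_i\|b_1^\ell\|_{L_p(Q_{y_i})}^p=\frac{\ell^{p-d}}{nK_2^p}\sum_i\int_{\ell Q_{y_i}}|b_1|^p\le C\ell^{p-d+1}K_2^{-p}\tn{b_1}p^p .
\]
If $\ell\ge1$ or $p=\infty$, each of these norms is at most $C\ell\tn{b_1}p/K_2$. The same computation applies to $b_2$ and $\nabla\sigma$. By H\"older's inequality,
\[
\frac1n\sum_i\eta_{y_i}\le\frac C{K_1}\Big((\ell\vee\ell^{1-\frac{d-1}p})\tn{b_1}p+(\ell\vee\ell^{1-\frac{d-1}\rho})\sqrt{K_2}\tn{\nabla\sigma}\rho+\ell\|b_2\|_{L_\infty}\Big).
\]
If $1/\ell\ge A\Phi_p(u)$ with $A\ge1$, then $(\ell\vee\ell^{1-(d-1)/p})u\le A^{-1/d}$. So the right side is at most $\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\phi^n$ be the flow of $(b^Q,\sigma^Q)$ with $Q=(-n,n)^d$. In Lemma~\ref{scale}, with $b_2=0$, one value of $\ell$ works for all $n$. Fix $R$. By Proposition~\ref{fpp} and Remark~\ref{rev}, with probability tending to one we have $\phi^n_{s,t}(x)\in(-n,n)^d$ for all $|s|,|t|,|x|\le R$. On this event $\phi^{n'}=\phi^n$ for these arguments and all $n'\ge n$. So $\phi^n$ converges locally uniformly on a shift invariant set of full measure, and the limit defines a flow generated by \eqref{sde}.

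Rescale this flow by any $\ell$ with $K_2/\ell\ge C\kappa(b,\sigma)$. By Proposition~\ref{fpp} and the Borel--Cantelli lemma, $\limsup_TD_T(z)/T\le C$ almost surely for all $z$. In the original units this is the speed $CK_2/\ell$. Take the infimum over $\ell$.
\end{proof}

\section{Existence of random attractors}\label{s5}
\subsection{A criterion for attraction}
In the next lemma the units of space and time are arbitrary, and $W$ is rescaled to be a standard Brownian motion in these units.

\begin{lemma}\label{crit}
Suppose that $\PP(D_1(z)\ge u)\le C_0e^{-u}$ for all $z$ and $u$. Let $R,v,\eta,\zeta>0$ and let $g:\Z^d\to B_1$ be $\zeta$-Lipschitz. Suppose that for $|z|\ge R$ the variable
\[
\xi(z)=\sup_{x\in I_z}\big(|\psi_1(x)|-|x|+v-g(z)\cdot W_1\big)_+
\]
satisfies $\|\xi(z)\|_{m_0/2}\le\eta$. Then the flow attracts at every rate $\gamma<v':=v-C(\eta+\zeta^{1/3})$, where $C=C(d,C_0)$.
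\end{lemma}
\begin{proof}
Put $\xi(z)=0$ for $|z|<R$, $\xi_i(z)=\xi(z)\circ\theta_i$ and $\Delta_i=W_{i+1}-W_i$. Call events depending on $n$ \emph{negligible} if their probabilities are summable in $n$.

\emph{Step 1: paths.} A path $\pi=(\pi_0,\dots,\pi_n)$ in $\Z^d$ is a \emph{skeleton} if some trajectory has $X_i\in I_{\pi_i}$ for all $i$. By independence this has probability at most $C^n\exp(-\sum_i|\pi_{i+1}-\pi_i|_\infty)$. So, outside a negligible event, all skeletons with $|\pi_0|\le n^2$ belong to
\[
\Pi=\Big\{\pi:\ |\pi_0|\le n^2,\ \sum_i|\pi_{i+1}-\pi_i|\le C_1n\Big\},
\]
where $C_1=C_1(d,C_0)$. For $\pi\in\Pi$ and $N=4^k\le\sqrt n$, let $\pi^N$ start at $\pi_0$ and rest, except that it jumps to $\pi_i$ whenever its distance from $\pi_i$ is at least $N$. Then $\pi^1=\pi$ and $|\pi^N_i-\pi_i|<N$. The path $\pi^N$ has at most $C_1n/N$ jumps, of total length at most $C_1n$. Counting starting points, jump times and jump vectors shows that there are at most $e^{H_N}$ such paths, where $H_N=C(n/N)\log(2N)\ge\sqrt n$.

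\emph{Step 2: the errors.} Since $m_0/2\ge8d+12$, outside a negligible event we have $\xi_i(\pi_i)\le n^{1/4}\eta$ for all $\pi\in\Pi$ and $i<n$. For a fixed path $\pi^N$ with $N=4^k$, the events
\[
\Big\{\max_{|z-\pi_i^N|<N}\xi_i(z)>2^k\eta\Big\},\qquad i<n,
\]
are independent and have probability at most $CN^d2^{-km_0/2}\le C/N$. By the exponential Chebyshev inequality, more than $CH_N$ of them occur with probability at most $e^{-2H_N}$. A union bound gives, outside a negligible event,
\[
\max_{\pi\in\Pi}\sum_{i<n}\xi_i(\pi_i)\le\eta n+C\eta\sum_k2^kH_{4^k}\le C\eta n .
\]

\emph{Step 3: the noise.} Let $N_*$ be the largest $N$, and let $n$ be so large that $\zeta N_*\ge1$. Write
\[
\sum_{i<n}g(\pi_i)\cdot\Delta_i=\sum_{N<N_*}\sum_{i<n}\big(g(\pi_i^N)-g(\pi_i^{4N})\big)\cdot\Delta_i+\sum_{i<n}g(\pi_i^{N_*})\cdot\Delta_i .
\]
The term of level $N\le N_*$ is one of at most $e^{2H_N}$ centred Gaussian variables of variance at most $Cn(\zeta N\wedge1)^2$. Outside a negligible event it is at most $C(\zeta N\wedge1)\sqrt{nH_N}\le Cn(\zeta N\wedge1)N^{-1/3}$, for all $N$ and $\pi$. The sum over $N$ is at most $Cn\zeta^{1/3}$.

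\emph{Step 4: conclusion.} Shift time by $-n$ and use the Borel--Cantelli lemma. Almost surely, for large $n$, every trajectory with $|X_{-n}|\le n^2/2$ and $|X_{-i}|>R+d$ for $0\le i\le n$ satisfies
\[
|X_0|\le|X_{-n}|-v'n .
\]
Also $D_1(z)\circ\theta_{-n-1}\le\sqrt n$ for all $|z|\le n^2$ and large $n$.

Let $X$ be a trajectory with $|X_{-t}|\le\gamma t$ for some $t\ge0$. Let $u\ge0$ be minimal with $|X_{-u}|\le\gamma u+R+d$, and let $n<u\le n+1$. If $n$ were large, we would get $|X_0|\le(\gamma-v')n+C\sqrt n<0$. So $u$ is bounded by a random number that does not depend on $X$. By continuity of the flow, the same is true of $|X_0|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Rescale by $\ell$ and keep the same letters. If $\eps$ is small, Proposition~\ref{local} with $m=m_0$ applies to every cube, and Proposition~\ref{fpp} applies with $n_0=1$. In particular $\PP(D_1(z)\ge u)\le Ce^{-u}$.

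Fix $v\in(0,\beta)$, let $|z|$ be large and put $e=z/|z|$. For all $x$,
\begin{equation}\label{norm}
e\cdot x\le|x|\le e\cdot x+|x-z|^2/(2|z|).
\end{equation}
Let $k\ge1$ and $Q=z+(-k,k)^d$. On $Q$ we have $e\cdot b\le f-v$ with $f=|b_1|+Ck(|b_2|+\beta)/|z|$. This follows from $(U^{-\beta})$ at points with $|x|\ge|z|/2$, and it is trivial at the other points. Moreover $|\sigma_Q-\sigma_{I_z}|\le Ck\tn{\nabla\sigma}q$.

Put $g(z)=\sigma_{I_z}^*z/(|z|\vee R)$. This map is Lipschitz with constant $\zeta=C(\tn{\nabla\sigma}q+1/R)$. Let $\xi^k$ be given by Proposition~\ref{local} for $Q$. For $|z|\ge R$, on the event $\{k-1\le D_1(z)<k\}$ we get
\[
\xi(z)\le\xi^k+Ck\tn{\nabla\sigma}q|W_1|+Ck^2/|z| .
\]
Apply the Cauchy--Schwarz inequality and sum over $k$. This yields
\[
\sup_{|z|\ge R}\|\xi(z)\|_{m_0/2}\le C\lambda^{-1}\big(\tn{b_1}q+\tn{\nabla\sigma}q\big)+o(1)\qquad(R\to\infty).
\]
Apply Lemma~\ref{crit}, let $R\to\infty$ and $v\uparrow\beta$, and return to the original units.
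\end{proof}

\subsection{The optimal threshold}
In this subsection constants may depend on $M$, but not on the small parameter $\delta$ below. Put $R_1=16Md$ and $R_0=R_1+4d$. We consider a normalized equation with $\lambda\ge1/M$ such that
\begin{equation}\label{red}
\begin{gathered}
\beta\ge\delta^{-2},\qquad\tn{b_1}p^p\le\delta\beta^{p-d+1},\qquad|b_2|\le M\beta,\qquad\tn{\nabla\sigma}\rho\le1,\\
d<p,\rho<\infty,\qquad\|\sigma(x)-\sigma(y)\|\le\tfrac1{2\sqrt M}\ \text{ for }|x-y|\le R_0+1 .
\end{gathered}
\end{equation}
Note that $\beta\le e^{\delta\beta}$.

\begin{lemma}\label{front}
Assume \eqref{red} with $\delta$ small. Let $U=B_{R_0}(z)$ and $U'=B_{R_0+1}(z)$. Let $|e|=1$ and $e\cdot b_2\le-\beta/4$ on $U'$. With probability at least $1-e^{-c\beta}$, every trajectory that stays in $U$ during an interval $[0,t]$ satisfies
\[
e\cdot(X_t-X_0)\le1\qquad\text{and}\qquad t<T_1:=e^{C\delta\beta}.
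\]
\end{lemma}
\begin{proof}
Call $e\cdot x$ the \emph{height} of $x$. Consider the events
\begin{align*}
G_1&=\big\{|W_t-W_s|\le\tfrac14+\tfrac A8(t-s)\text{ for all }0\le s\le t\le1\big\},\\
G_2&=\big\{|W_t+4t\sigma(z)^{-1}e|\le\tfrac18\text{ for all }0\le t\le1\big\}.
\end{align*}
Fix $A\ge16$ with $\PP(G_1)\ge\frac78$. By the Cameron--Martin theorem, $\PP(G_2)\ge2c_0$ for some $c_0=c_0(d,M)\le\frac18$. Put $R=6MA$ and $\bar w=A/\beta$. For small $\delta$ we have $dR\bar w\le1$.

\emph{Step 1: levels.} With $S_w(s)=U'\cap\{|e\cdot x-s|\le dRw\}$, define
\[
\mu_w(s)=w^{p-d}\int_{S_w(s)}|b_1|^p+w^{\rho-d}\int_{S_w(s)}|\nabla\sigma|^\rho,\qquad
w(s)=\max\{w\le\bar w:\mu_w(s)\le\eps\}.
\]
The constant $\eps$ is fixed in Step 2. The function $w(\cdot)$ is bounded away from $0$ because $p,\rho>d$. By inclusion of slabs it is Lipschitz with constant $1/(dR)\le1/10$. Choose \emph{levels} $(s_k)_{k\in\Z}$ with $s_{k+1}=s_k+w_k$, where $w_k=w(s_k)$. Then $w_{k-1}\le\frac32w_k$.

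Call $k$ \emph{regular} if $w_k=\bar w$. For irregular $k$ we have $\mu_{w_k}(s_k)=\eps$. The slabs of the levels with $w_k\in(w/2,w]$ have bounded overlap, so at most $C(w^{p-d}\tn{b_1}p^p+w^{\rho-d})$ of these levels are irregular. Sum over $w=2^{-j}\bar w$. The total number of irregular levels is
\begin{equation}\label{J}
J\le C\big(\beta^{d-p}\tn{b_1}p^p+1\big)\le C\delta\beta .
\end{equation}
In particular at most $C\beta$ levels lie in the range of heights of $U$.

\emph{Step 2: one step.} Follow all trajectories that start in $U$ at height at most $s_k$, discarding each one when it leaves $U$. Say that level $k$ \emph{descends} if none of them reaches height $s_{k+1}$ by time $w_k^2$, and all that remain at that time have height at most $s_{k-1}$. We claim that this has probability at least $\frac34$ for regular $k$, and at least $c_0$ for all $k$.

Rescale by $w=w_k$, so that $|b_2^w|\le MA$, and measure heights from level $k$. Consider the cubes $Q$ of side $R$ centred at the sites whose cell contains a point of $w^{-1}U$ with height in $[-2,2]$. They lie in $w^{-1}S_w(s_k)$ and have bounded overlap. Fix an even $m\ge m_0\vee p\vee\rho$. If $\eps$ is small, Proposition~\ref{local} applies to each $Q$ after a further rescaling by a fixed small factor, which makes $b_2$ small. Use it with $f=|b_1|$ in the directions $e$ and $\pm e_j$, and undo this last rescaling. Trajectories that stay in $Q$ during $[s,t]\subset[0,1]$ satisfy
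\begin{align*}
e\cdot(X_t-X_s)&\le-\tfrac{\beta w}4(t-s)+e\cdot\sigma_Q(W_t-W_s)+\xi_Q,\\
|X_t-X_s|_\infty&\le MA+|W_t-W_s|+\xi_Q,
\end{align*}
where
\[
\sum_Q\E\xi_Q^m\le C\sum_Q\big(\|b_1^w\|_{L_p(Q)}^p+\|\nabla\sigma^w\|_{L_\rho(Q)}^\rho\big)\le C\mu_w(s_k)\le C\eps .
\]
Fix $\eps$ so small that $\max_Q\xi_Q\le\frac14$ with probability at least $1-c_0$. Intersect this event with $G_1$ if $k$ is regular and with $G_2$ otherwise, both taken for the rescaled noise. The intersection has the claimed probability.

On it, the second inequality shows that a trajectory which visits the central cell of $Q$ at a time $s\in[0,1]$ stays in $Q$ up to time $1$. The first inequality then gives
\[
e\cdot(X_t-X_s)\le\tfrac12-2(t-s)\qquad(s\le t\le1).
\]
Here we used $\beta w=A$ in the regular case and $e\cdot\sigma_Q\sigma(z)^{-1}e\ge\frac12$ in the other. So none of our trajectories rises above height $\frac12$. One that stays above height $-2$ ends at height at most $-\frac32$. So does one that visits height $-2$, or stays below it. Since $w_{k-1}\le\frac32w_k$, the level descends.

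\emph{Step 3: a birth and death chain.} Fix $k_0$ and put $t_0=0$. At time $t_j$ run Step 2 for the level $k=k_j$. Let $t_{j+1}$ be the first time at which one of the trajectories reaches height $s_{k+1}$, or $t_j+w_k^2$ if this is earlier. Put $k_{j+1}=k-1$ if the level descends, and $k_{j+1}=k+1$ otherwise. Consider a trajectory that starts at height at most $s_{k_0}$. As long as it stays in $U$, its height is at most $s_{k_j}$ at time $t_j$ and at most $s_{k_j+1}$ during $[t_j,t_{j+1}]$.

Define $\Delta_k>0$ by $\Delta_k=2\Delta_{k-1}$ for regular $k$ and $\Delta_k=\frac{c_0}2\Delta_{k-1}$ for irregular $k$. Put $V_k=\sum_{i<k}\Delta_i$ and $H=(4/c_0)^J$. For $i\le k$ we have $2^{k-i}/H\le\Delta_k/\Delta_i\le2^{k-i}$. Therefore, for all $k$,
\[
\Delta_{k-1}\le V_k\le2H\Delta_{k-1},\qquad V_k/V_{k_0}\ge2^{k-k_0}/(2H^2).
\]
By Step 2 and the strong Markov property, the expected increment of $V$ from level $k$ is at most $-\frac{c_0}2\Delta_{k-1}\le-\frac{c_0}{4H}V_k$. So $e^{c_0j/(4H)}V_{k_j}$ is a positive supermartingale. By the maximal inequality and \eqref{J}, with probability at least $1-e^{-\beta/(4A)}$,
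\begin{equation}\label{ville}
(k_j-k_0)\log2+\frac{c_0j}{4H}\le\frac\beta{4A}+\log(2H^2)\le\frac\beta{2A}\qquad\text{for all }j .
\end{equation}
Take a trajectory with initial height in $(s_{k_0-1},s_{k_0}]$. By \eqref{ville}, while in $U$ it rises by at most $\bar w(2+\beta/(2A\log2))\le1$. If it stays in $U$ up to time $t_j$, then $k_j\ge k_0-C\beta$, and \eqref{ville} gives $j\le CH\beta$. Since $t_{j+1}-t_j\le1$, it leaves $U$ before time $e^{C\delta\beta}$. A union bound over the at most $C\beta$ relevant values of $k_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Step 1: reduction.} Put $u=\tn{b_1}p/K_1$ and $u'=\sqrt{K_2}\tn{\nabla\sigma}\rho/K_1\le M$. Suppose first that $u\le1$ or $p=\infty$. Take $\ell=\eps K_1/(2M\beta)$, with $\eps\le1$ from Theorem~\ref{T2}. Then $[b_2]_\ell\le\eps K_1/2$ and $\ell(u+u')\le1/C_*$. Hence
\[
[b_1]_\ell/K_1\le C\big(\ell u+(\ell u)^{1-d/p}u^{d/p}\big)
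\]
is as small as we like if $C_*$ is large. The same holds for $\sqrt{K_2}[\nabla\sigma]_\ell/K_1$. Since $K_2/\ell\le C\beta$, Theorem~\ref{T2} applies with $\beta_0\le\beta/2$.

Now let $u>1$ and $p<\infty$, so that $\beta\ge C_*K_2u^{p/(p-d+1)}\ge C_*K_2$. If $\rho=\infty$, replace it by $d+2$. Rescale by a small $\ell=\ell(d,p,\rho,M)$. By Morrey's inequality \eqref{red} then holds, with $\delta$ as small as we like if $C_*$ is large.

\emph{Step 2: displacements.} Lemma~\ref{scale} applies to this equation with scale $1/(C\beta)$. So for $r\ge3d$, Proposition~\ref{fpp} gives
\begin{equation}\label{move}
\PP\Big(\sup_{x\in I_z,\ 0\le s\le t\le T}|\phi_{s,t}(x)-x|\ge r\Big)\le C\beta^de^{C\beta^2T-c\beta r}.
\end{equation}
Let $\tau=c'/\beta$ with $c'$ small, and call the multiples of $\tau$ \emph{grid times}. By \eqref{move}, with probability at least $1-e^{-c\beta}$ no trajectory starting in $I_z$ moves by $3d$ before time $\tau$.

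Let $|z|$ be large and $\nu=z/|z|$. By $(U^{-\beta})$ and $|b_2|\le M\beta$, Lemma~\ref{front} applies to the $2d$ unit vectors in the directions $\nu\pm e_j/(4M)$. Call $z$ \emph{good} at a grid time if, for the flow restarted at that time, these $2d$ conclusions and the bound on displacements up to time $\tau$ all hold. This fails with probability at most $Ce^{-c\beta}$.

\emph{Step 3: descent.} Fix a grid time $T$ with $(R_1+2)T_1\le T\le e^{C\delta\beta}$. Suppose that during $[0,T]$ a trajectory visits only cells that are far from the origin and good at all grid times in $[0,T]$. We claim that
\begin{equation}\label{desc}
|X_T|\le|X_0|-1 .
\end{equation}
Divide $[0,T]$ into stages. A stage that starts at $x\in I_z$ ends at the first grid time with $|X_t-x|\ge R_1$. During the stage the trajectory stays in $B_{R_0}(z)$, so the stage lasts less than $T_1$. Its increment $y$ satisfies $(\nu\pm e_j/(4M))\cdot y\le\frac54$ for all $j$, and $|y|_\infty\ge16M$. Hence $\nu\cdot y\le-2$, and by \eqref{norm} the norm of $X$ drops by at least $1$. At least $R_1+1$ stages are completed by time $T$, and the unfinished one has an increment shorter than $R_1$. This proves \eqref{desc}.

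\emph{Step 4: conclusion.} Take $T$ as the unit of time and $L=C_2\beta T$ as the unit of length. If $C_2$ is large, \eqref{move} gives $\PP(D_1(z)\ge r)\le e^{-\beta r}$ for $r\ge1$ in the new units. For a new cell far from the origin, \eqref{desc} therefore holds for all trajectories starting in it, except with probability
\[
e^{-\beta}+CL^d(T/\tau)e^{-c\beta}\le e^{(C\delta-c)\beta}.
\]
Apply Lemma~\ref{crit} with $g=0$, $v=1/L\ge e^{-C\delta\beta}$ and arbitrarily small $\zeta$. Since $\xi(z)\le C(1+D_1(z))$, the Cauchy--Schwarz inequality allows $\eta=Ce^{-c\beta}$ with a smaller $c$. For small $\delta$ we have $v-C\eta>0$.
\end{proof}

\section{Optimality}\label{s6}
Let $d\ge2$. We shall construct two pairs of smooth coefficients, $(b_*,I)$ and $(0,\sigma_*)$, such that $\sigma_*$ takes values in $SO(d)$,
\begin{equation}\label{decay}
|b_*(x)|+|\nabla\sigma_*(x)|\le C\langle x'\rangle^{-1},
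\end{equation}
and both pairs satisfy \eqref{low} with $v=1$ for all $\beta\in[0,c]$.

\begin{proof}[Proof of Theorem~\ref{T4}, given these pairs]
The pairs $(K\ell^{-1}b_*(\cdot/\ell),\sqrt KI)$ and $(0,\sqrt K\sigma_*(\cdot/\ell))$ satisfy \eqref{low} with $K/\ell$ in place of $v$, for $\beta\le cK/\ell$. Since $p>d-1$,
\[
\tn{\ell^{-1}\langle x'/\ell\rangle^{-1}}p\le C\big(\ell^{-1}\wedge\ell^{-1+(d-1)/p}\big),
\]
and likewise for $\rho$. So the bounds on the norms allow $1/\ell=c\Phi_p(B/K)$ for the first pair and $1/\ell=c\Phi_\rho(S/\sqrt K)$ for the second. Choose the faster one.

If there were a pullback attractor, $\sup_{B_R}|\phi_{-t,0}|$ would almost surely stay bounded as $t\to\infty$. This variable has the law of $\sup_{B_R}|\psi_t|$, which contradicts \eqref{low}.
\end{proof}

\subsection{The drift}
Let $b_*(x)=(\langle x'\rangle^{-1},-d\,x'\langle x'\rangle^{-2})$. Then $X'$ is an ergodic diffusion with invariant density proportional to $\langle x'\rangle^{-2d}e^{-2\beta|x'|}$. For $\beta\le1$ the invariant mean of $\langle x'\rangle^{-1}$ is at least some $c>0$. By the ergodic theorem the first coordinate has speed at least $c-\beta$, as required.

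\subsection{The diffusion coefficient}
\emph{Step 1: a building block.} Let $\Sigma_0(y)$ be the rotation of the first coordinate plane by an angle $\vartheta(y)$, where $0\ne\vartheta\in C_c^\infty(\R^d)$. The form $e^{-i\vartheta}(\mathrm dy_1+i\,\mathrm dy_2)$ is not closed. Hence $\oint\Sigma_0^{-1}\dd y\ne0$ along some loop. For a rotation $O$, replacing $\Sigma_0$ by $O\Sigma_0(O^{-1}\cdot)O^{-1}$ rotates the loop and this integral by $O$.

Place $d$ small rotated copies of $\Sigma_0$ disjointly in $B_{1/2}$. We obtain a smooth $\Sigma:\R^d\to SO(d)$, equal to $I$ outside $B_{1/2}$, and loops $\Gamma_1,\dots,\Gamma_d$ with
\[
\oint_{\Gamma_j}\Sigma^{-1}\dd y=\alpha e_j,\qquad\alpha>0 .
\]
By adding segments that are traversed in both directions, we may base all the loops at $2e_1$. Fix $\Lambda\ge100d(1+\max_j\operatorname{length}\Gamma_j)$.

Let $Z\subset\R^d$ be non-empty and $10\Lambda$-separated. Let $\sigma_Z=\Sigma(\cdot-z)$ on $B_1(z)$ for $z\in Z$, and $\sigma_Z=I$ elsewhere. We claim that the flow of $(0,\sigma_Z)$ satisfies
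\begin{equation}\label{supp}
\PP\big(|\psi_1(y)-\psi_1(x)-\Lambda e|<\Lambda/10\big)>0\qquad\text{if }|y-x|=\Lambda,\ |e|=1 .
\end{equation}
Consider the control system $\dot x=\sigma_Z(x)u$, $\dot y=\sigma_Z(y)u$, in which both points move at the same speed. A move of length at most $2$ brings both outside the balls $B_1(z)$. Suppose that they are outside and that $w=y-x$ has $\Lambda/2\le|w|\le2\Lambda$. The balls $B_1(z)$ and $B_1(z+w)$, $z\in Z$, are disjoint, so their complement is connected. We can therefore translate the pair until $y=z+2e_1$ for some $z\in Z$. Now steer $y$ along $z+\Gamma_j$, in either direction. Meanwhile $x$ stays where $\sigma_Z=I$ and moves by $\pm\alpha e_j$.

Repeating this, we move $w$ near an arc of the sphere of radius $\Lambda$ until it is within $\Lambda/20$ of $\Lambda e$. Run this control in a very short time and then stop. The Stratonovich correction has a negligible effect during that time, and it vanishes at the final points. So \eqref{supp} follows from the support theorem \cite{SV}.

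\emph{Step 2: the coefficient.} Let $r(x)=\langle x'\rangle/A$, where $A\ge10\Lambda$ will be large. Let $Z$ be a maximal set with $|z-\tilde z|\ge5\Lambda(r(z)+r(\tilde z))$ for distinct $z,\tilde z\in Z$. Since $r$ is $1/A$-Lipschitz, every $x$ is within $20\Lambda r(x)$ of $Z$. Put $\sigma_*=\Sigma((\cdot-z)/r(z))$ on $B_{r(z)}(z)$ for $z\in Z$, and $\sigma_*=I$ elsewhere. Then $|\nabla\sigma_*|\le C/r$, which gives \eqref{decay}.

From now on $\phi$ is the flow of $(b_{2,\beta},\sigma_*)$. There are $c_0,c_1>0$ such that for all large $A$, with $r=r(x)$,
\begin{equation}\label{succ}
\PP\big(|\psi_{r^2}(y)-\psi_{r^2}(x)-\Lambda re|<\Lambda r/10\big)\ge c_0\quad\text{if }|y-x|=\Lambda r,\ |e|=1,\ \beta r\le c_1 .
\end{equation}
Otherwise there are counterexamples with $A\to\infty$ and $c_0,c_1\to0$. Centre them at $x$ and rescale by $r(x)$. The drifts tend to $0$ uniformly. Along a subsequence, $y$ and $e$ converge and the diffusion coefficients converge in $C^1_{\rm loc}$ to a coefficient as in Step 1. So the two-point motions converge in law, which contradicts \eqref{supp}.

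\emph{Step 3: switching trajectories.} We define stopping times $t_n$ and points $x_n\in\R^d$, starting from $t_0=0$ and the origin. Given $(t_n,x_n)$, put $r=r(x_n)$ and $e=(1,-\nu)/\sqrt2$. Here $\nu=x_n'/|x_n'|$, or any unit vector if $x_n'=0$.
\begin{itemize}
\item If $\beta r>c_1$, let $t_{n+1}=t_n+c_1r/\beta$ and $x_{n+1}=\phi_{t_n,t_{n+1}}(x_n)$.
\item If $\beta r\le c_1$, call the step a \emph{trial} and let $t_{n+1}=t_n+r^2$. Choose measurably a point $y_n$ that minimizes $|\psi_{t_n}^{-1}|$ on $\partial B_{\Lambda r}(x_n)$. The trial \emph{succeeds} if the event in \eqref{succ} occurs for $x_n,y_n$ and the flow restarted at $t_n$. In that case let $x_{n+1}=\phi_{t_n,t_{n+1}}(y_n)$, and otherwise let $x_{n+1}=\phi_{t_n,t_{n+1}}(x_n)$.
\end{itemize}
Put $Y_t=\phi_{t_n,t}(x_n)$ for $t_n\le t<t_{n+1}$. Since $\sigma_*$ is orthogonal, $Y$ is the sum of a Brownian motion, the integral of $b_{2,\beta}(Y)$ and the jumps at successful trials. Each jump has first coordinate at least $\Lambda r/2$, and component at most $-\Lambda r/2$ along $(0,\nu)$.

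Write $\E_n$ for expectation given $\mathcal F_{t_n}$. With constants independent of $A$ and $\beta$, we have $\E_n|Y_t-x_n|^4\le Cr^4$ for $t_n\le t\le t_{n+1}$. Suppose that $|x_n'|\ge1$. Then $|x_n'|\ge Ar/2$, so $\E_n[\nu\cdot Y_t'/|Y_t'|]\ge1-C/A\ge\frac12$ on this interval. It follows that
\[
\E_n[\nu\cdot(x_{n+1}'-x_n')]\le-cr,
\]
because of the drift in the first kind of step, and because of \eqref{succ} in a trial. For $V_n=\langle x_n'\rangle^2$ and $j=1,2$, Taylor's formula now gives $\E_nV_{n+1}^j\le(1-c/A+C/A^2)V_n^j$. Fix $A$ large. Including the case $|x_n'|\le1$, we obtain
\[
\E_nV_{n+1}^j\le(1-c)V_n^j+C\qquad(j=1,2),
\]
uniformly in $\beta$. The case $j=2$ gives $\sup_n\E V_n^2<\infty$. The case $j=1$ and the strong law for martingales then give $\limsup_n\frac1n\sum_{k<n}V_k\le C_1$ almost surely, with a constant $C_1\ge1$.

Let $\beta\le c_1/\sqrt{2C_1}$. Then $A^{-2}\le t_{n+1}-t_n\le V_n$, and every step with $V_n\le2C_1$ is a trial. So the trials have lower density at least $\frac12$, and the successes have lower density at least $c_0/2$. Each success adds at least $\Lambda/(2A)$ to the first coordinate. Hence, with $c_2=c_0\Lambda/(4AC_1)$,
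\[
\liminf_{t\to\infty}e_1\cdot Y_t/t\ge c_2-\beta\qquad\text{a.s.}
\]

\emph{Step 4: the starting points stay bounded.} Let also $\beta\le c_2/4$. We have $e_1\cdot\psi_t(0)\le\beta t+o(t)$ and $r(x_n)=O(\sqrt n)$. So $\psi_{t_n}(0)\notin B_{\Lambda r(x_n)}(x_n)$ for large $n$. For such $n$, the image under $\psi_{t_n}$ of the segment from $\psi_{t_n}^{-1}(x_n)$ to $0$ meets the boundary of this ball. In a trial this gives $|\psi_{t_n}^{-1}(y_n)|\le|\psi_{t_n}^{-1}(x_n)|$. Thus $|\psi_{t_n}^{-1}(x_n)|$ is eventually non-increasing. Almost surely there is therefore an $R$ with $Y_t\in\psi_t(B_R)$ for all $t\ge0$. This proves \eqref{low} for the pair $(0,\sigma_*)$.\qed

\appendix
\section{Bounds for the derivative of the flow}\label{app}
\begin{proof}[Proof of Lemma~\ref{smooth}]
Constants may depend on $m$ but not on $\lambda$. Write $\eps=\eps_m$. By linearity we may assume that $\tn fq+\tn{\nabla h}q\le\eps\lambda$ and $\tn hq\le\eps$. Put $g=|b|+|f|+|\nabla\sigma|+|\nabla h|$.

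\emph{Step 1: regularity in $x$.} Let $J_t(x)$ be the Jacobian of the map $(x,y)\mapsto(\psi_t(x),y+F_{0,t}(x))$ of $\R^{d+1}$. It solves
\[
\mathrm dJ=P_0(\psi_t)J\dd t+\sum_{k=1}^dP_k(\psi_t)J\dd W^k .
\]
The entries of $P_0$ are first derivatives of $b$ and $f$, and those of the other $P_k$ are first derivatives of $\sigma$ and $h$. The tensor $w(t,x)=\E J_t(x)^{\otimes m}$ is smooth with bounded derivatives for $t\le1$. By the Markov property and It\^o's formula,
\[
\partial_tw=\tfrac12a_{ij}\partial_{ij}w+b\cdot\nabla w+P_0*w+\sum_{k=1}^d\big(\sigma*P_k*\nabla w+P_k*P_k*w\big),
\]
where $*$ denotes contractions that depend only on $d$ and $m$.

Let $\chi(x)=e^{-\langle x-z\rangle}$. Multiply by $\chi^2w$, and integrate by parts in the second order term and in the term with $P_0$. Estimate the term containing $a\nabla\chi$ by the Cauchy--Schwarz inequality for the form $a$. We get
\begin{align*}
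\frac12\frac{\mathrm d}{\mathrm dt}\int\chi^2|w|^2
&\le-\frac\lambda8\int\chi^2|\nabla w|^2+C\int\chi^2\big(g|w||\nabla w|+(1+g^2)|w|^2\big)\\
&\le-\frac\lambda{16}\int\chi^2|\nabla w|^2+C\int\chi^2(1+\lambda^{-1}g^2)|w|^2 .
\end{align*}
Since $q\ge d$ and $q>2$, the H\"older and Sobolev inequalities on cells give
\[
\int g^2|u|^2\le C\tn gq^2\int(|\nabla u|^2+|u|^2).
\]
Use this for $u=\chi w$ and recall that $\tn gq\le2\eps\lambda$. For small $\eps$ the gradient term is absorbed, so $\int\chi^2|w(t)|^2\le C$ for $t\le1$. The moments $\E(\partial_iF_{0,t})^m$ are entries of $w$, and $m$ is even. Hence $\E\int_{B_1(z)}|\nabla F_{0,t}|^m\le C$ for all $z\in\R^d$. As $m\ge2d$, Morrey's inequality gives
\begin{equation}\label{Ax}
\|F_{0,t}(x)-F_{0,t}(y)\|_m\le C\big(|x-y|^{1/2}+|x-y|\big).
\end{equation}

\emph{Step 2: regularity in $t$.} First let $h=0$ and $f\ge0$, and put $u(t,x)=\E F_{0,t}(x)$. The energy estimate also applies to the scalar function $\E f(\psi_t(x))$. It yields $\|u(t)\|_{L_2(B_1(x))}\le Ct$. Together with \eqref{Ax} this gives $u(t,x)\le C(r^{1/2}+r^{-d/2}t)$ for $r\le1$. The choice $r=t^{2/(d+1)}$ proves \eqref{kry} for smooth $f\ge0$, and Borel $f$ follow by approximation.

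For general $h$, the Sobolev--Poincar\'e inequality on cells gives $|h|^2\le C+f_1$ with $\tn{f_1}q\le C\tn{\nabla h}q^2\le C\lambda$. By the Markov property, \eqref{kry} extends to all moments (Khasminskii's argument). Apply this to $f$ and $f_1$ and use the Burkholder--Davis--Gundy inequality. We obtain
\begin{equation}\label{At}
\|F_{s,t}(x)\|_m\le C(t-s)^{1/(2d+2)} .
\end{equation}
The same bound holds for $\phi_{s,t}(x)-x$, whose components are functionals of this form with the right side of \eqref{holder} bounded by a constant.

\emph{Step 3: conclusion.} For $s\le u\le t$ we have $F_{s,t}(x)=F_{s,u}(x)+F_{u,t}(\phi_{s,u}(x))$, and $F_{u,t}$ is independent of $\phi_{s,u}$. So \eqref{Ax} and \eqref{At} imply, for $x,y\in I_z$,
\[
\|F_{s,t}(x)-F_{s',t'}(y)\|_m\le C\big(|s-s'|+|t-t'|+|x-y|\big)^{1/(4d+4)} .
\]
Since $m/(4d+4)>d+2$, Kolmogorov's continuity theorem gives \eqref{holder}.
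\end{proof}

\end{document}
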